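# Continuous dynamical decoupling of spin chains: stretched-exponential accuracy with bounded control fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static and oscillating fields can decouple a spin chain from its environment while reshaping its spin-spin interactions. They do so only to lowest order, so an error $\varepsilon$ calls for a field amplitude of order $1/\varepsilon$. The best bounded-field constructions known to us reduce this to $\exp[O(\sqrt{\ln(1/\varepsilon)})]$. We prove that a power of $\ln(1/\varepsilon)$ suffices. The result holds for any bounded quantum environment, to all orders in the coupling, and uses only continuous single-spin fields. It yields state transfer and end-to-end entanglement with amplitude and duration polynomial in the chain length and in $\ln(1/\varepsilon)$. Our fields vary from site to site, and we show that this is necessary in general: with identical fields on two spins, the error cannot fall faster than a power law.

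## I. Introduction

A chain of coupled spins is among the simplest devices that can carry a quantum state or entangle distant qubits [1,2]. Both tasks fail if the spins become entangled with their environment. One therefore needs to suppress the spin-environment interaction without losing the spin-spin interaction that makes the chain useful.

Dynamical decoupling does this with rapidly varying fields [3], which may be of bounded strength [4]. Austin, Khan, Mudassar and Chaudhry [5] showed that one static and two oscillating fields average out local noise in an XYZ chain and generate a new effective Hamiltonian. They used it for state transfer and entanglement generation. Their analysis, like its continuation [6] and recent continuous schemes [7], is of lowest order and leaves an error $O(1/\Omega)$ at field amplitude $\Omega$.

Much better scaling is known for instantaneous pulses. Uhrig's sequence [8,9] and its nested versions [10,11] reach any order with a number of pulses polynomial in that order. Fewer pulses suffice if only terms linear in the coupling are cancelled [12]. Adaptations to bounded fields have been of fixed order in the pulse width [13] or numerical [14].

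To our knowledge, the best arbitrary-order method for bounded fields and a general quantum environment is the concatenation of dynamically corrected gates [15,16]. It also underlies the recent high-order Hamiltonian engineering of Kim and Marvian [17]. Its length grows exponentially with the order $q$, and its error bound has the form $(a^q\Lambda/\Omega)^{q+1}$, where $a>1$ and $\Lambda$ is the norm of the uncontrolled Hamiltonian. The best $q$ gives $\exp[-c\ln^2(\Omega/\Lambda)]$. Can continuous fields attain a polynomial cost, as instantaneous pulses do, while the chain's own interactions perform useful operations?

We show that they can, with an error that falls as $\exp[-c(\Omega/\Lambda)^\alpha]$ for some $\alpha>0$. The key step produces two continuous waveforms whose propagators, environment included, differ by one ideal pulse up to an exponentially small error. A related step keeps a chosen spin-spin interaction while removing the environment's corrections to it.

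We borrow several ideas. Truncating an averaging series at high order is standard [18,19]. Our ramps adapt the reflection symmetry behind Uhrig's sequence [8,9], and the nesting follows Refs. [10,11]. Stretched and reversed waveforms, and pairs of waveforms with matching errors, come from Refs. [15,16].

Section II states the result and presents the construction. Sections III and IV apply it to state transfer and entanglement generation. Section V compares it with other control fields, and Sec. VI concludes. Appendices A and B prove two lemmas, Appendix C assembles the control cycle, and Appendix D proves the bound for uniform fields.

## II. The formalism

We use the model of Ref. [5], with $\hbar=1$:

$$H=H_0+H_{SB}+H_B,\qquad H_0=\sum_{j=1}^{N-1}\sum_{k=1}^3\lambda_{jk}\sigma_k^{(j)}\sigma_k^{(j+1)},\qquad H_{SB}=\sum_{j,k}\sigma_k^{(j)}B_k^{(j)}. \tag{1}$$

The couplings are known, and $J=\min_j\max_k|\lambda_{jk}|>0$. The environment operators $H_B$ and $B_k^{(j)}$ are time independent and unknown, apart from a bound $\|H\|\le\Lambda$. This bound implies $J\le\Lambda$. The control is $H_c(t)=\sum_j\mathbf b_j(t)\cdot\boldsymbol\sigma^{(j)}$, with continuous fields of amplitude $|\mathbf b_j|\le\Omega$.

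Let $S$ be any set of $m$ spins to be protected. Let $Q$ be either a Pauli operator of one spin in $S$, or a bond $\sigma_k^{(j)}\sigma_k^{(j+1)}$ inside $S$ with $|\lambda_{jk}|\ge J$. Throughout, $C$ and $c$ denote positive constants that depend only on $m$.

**Main result.** *For every angle $\varphi$ and every $0<\varepsilon<1$, there are continuous fields on $S$, vanishing at $t=0$ and $t=T$, such that for every environment with $\|H\|\le\Lambda$ the full propagator satisfies*

$$\|U(T)-e^{-i\varphi Q}\otimes U'\|\le\varepsilon \tag{2}$$

*for some unitary $U'$ on the environment and the spins outside $S$. With $L=\ln(e\Lambda/J\varepsilon)$,*

$$\Omega\le C\Lambda L^{8m+9},\qquad T\le CL^3/J. \tag{3}$$

Every unitary on $m$ adjacent spins is exactly a product of a bounded number of single-spin rotations and nearest-neighbor CNOT gates [20], and hence of the rotations in Eq. (2). Equations (2) and (3) therefore hold for any such unitary. Taking $m=N$, the chain can be made to follow $e^{-i\bar Ht}$ for any effective Hamiltonian $\bar H$, including those of Ref. [5].

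For the construction, fix an integer $K\ge4$ and choose units with $2\Lambda=1$. We write $A\approx B$ when $\|A-B\|\le CK^Ce^{-K}$. Products are time ordered from right to left, and global phases of propagators are dropped. We will build a single cycle with

$$U\approx e^{-i\varphi Q}\otimes U',\qquad \Omega\le CK^{8m+9},\qquad c\le T\le C, \tag{4}$$

for any $|\varphi|\le cJK^{-3}$. The main result follows by using at most $CK^3/J$ cycles, with $K$ a sufficiently large multiple of $L$. Repeating the cycle with $\varphi=0$ gives a quantum memory.

Our fields resemble those of Ref. [5] but run on a modulated clock. Let $U_c(s)$ be a path of single-spin rotations with period 1 and $U_c(0)=1$. Let the clock $s(t)$ increase from zero. The field $H_c=i\dot s\,(\partial_sU_c)U_c^\dagger$ produces the propagator $U_c(s(t))\mathcal V(t)$, where

$$i\dot{\mathcal V}=h(s(t))\,\mathcal V,\qquad h(s)=U_c^\dagger(s)HU_c(s).$$

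We call this evolution a segment. All our paths depend on $s$ through

$$\theta(s)=s-\frac{\sin 2\pi Ms}{2\pi M},$$

where $M$ is an even integer. Since $\theta'$ vanishes at multiples of $1/2$, segments ending at such points join continuously.

**Clock lemma** (Appendix A). *Let $h$ be continuous, Hermitian and 1-periodic, with $\|h\|\le1$ and average $\langle h\rangle$. There are a number $\eta_*\ge cK^{-3}$, independent of $h$, and an operator $V(\eta,d)$, analytic for complex $|\eta|\le\eta_*$ and $|d|\le1$, such that*

$$V(-\eta,-d)=V(\eta,d)^{-1},\qquad V(0,d)=e^{-id\langle h\rangle},\qquad\|V-1\|\le C|d|. \tag{5}$$

*(i) For $0<\eta\le\eta_*$, there is a clock $s_\eta(t/d)$, independent of $h$, that reaches an integer at $t=d$. It obeys $\dot s\le CK^4/(\eta d)$ and gives $\mathcal V(d)\approx V(\eta,d)$ for all $0<d\le1$.*

*(ii) Suppose $h(s+\frac12)=Zh(s)Z$ for a Pauli string $Z$. Then there is an analytic $\Pi(\eta,d)=\Pi(-\eta,-d)$ with $\Pi^2=1$, $[\Pi,V]=0$ and $\|\Pi-Z\|\le C|d|$. A second clock of the same kind ends at a half-odd integer and gives $Z\mathcal V(d)\approx\Pi V$.*

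The lowest-order effective Hamiltonian thus appears at the point $\eta=0$ of an analytic family. Part (ii) says that half a period can be added without changing $V$. The added operation $\Pi$ is a pulse dressed by the environment. The next lemma removes the dressing.

Set $n=K^2$ and $x_j=\tanh(\pi j/4K)$, so that $x_1\ge1/(2K)$ and $K^2/2\le\sum_{j=1}^nx_j\le K^2$. For an operator function $P(x)$, define the ramps

$$R_\uparrow[P]=P(x_n)\cdots P(x_1),\qquad R_\downarrow[P]=P(x_1)\cdots P(x_n).$$

**Ramp lemma** (Appendix B). *Let $P$ be analytic for $|x|\le2$, with $P(-x)=P(x)^{-1}$ and $\|P(x)-Z\|\le c_0/K^2$, where $Z$ is a Pauli string and $c_0$ is a small absolute constant. With $\Pi_P=P(1)[P(1)^2]^{-1/2}$,*

$$R_\uparrow P(0)\approx\Pi_PR_\uparrow,\qquad P(0)R_\downarrow\approx R_\downarrow\Pi_P. \tag{6}$$

We now combine the lemmas. Given a Pauli string $Z$ on $S$, let $U_c$ be the product of $e^{-i\pi\theta(s)\sigma}$ over its single-spin factors $\sigma$. Then $U_c(s+\frac12)=U_c(s)Z$, so part (ii) applies. Put $\eta_0=\eta_*/4$ and

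$$P(x)=\Pi(\eta_0x,d_0x)\,V(\eta_0x,d_0x),\qquad 0<d_0\le c/K^2.$$

This function meets the hypotheses of the ramp lemma, with $P(0)=Z$ and $\Pi_P=\Pi(\eta_0,d_0)$. Hence

$$P(1)R_\uparrow=V(\eta_0,d_0)\,\Pi_PR_\uparrow\approx V(\eta_0,d_0)R_\uparrow\,Z.$$

By the clock lemma, $V(\eta_0,d_0)R_\uparrow$ and $P(1)R_\uparrow$ are each realized by $n+1$ segments of total duration $t=d_0(1+\sum_jx_j)$. Call their exact propagators $W_Z(t)$ and $W_Z'(t)$. The largest field is at most $CK^4/(\eta_0d_0x_1^2)$. For $0<t\le c$ we therefore have

$$W_Z'(t)\approx W_Z(t)\,Z,\qquad\Omega\le CK^{11}/t. \tag{7}$$

An ideal pulse $Z$ can thus be implemented with continuous fields whenever it is immediately followed by $W_Z$.

Changing $t$ only stretches the waveform. The Dyson series therefore makes $W_Z(t)$ entire in $t$, with $\|W_Z(t)-W_Z(0)\|\le e^{|t|}-1$. Reversing the waveform in both time and sign gives $W_Z(-t)^{-1}$.

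Appendix C nests $2m$ pairs of ramps built from these pulses. The first $2m-1$ levels leave only the operators $1$ and $Q$ acting on $S$. In the last level, the values $P(0)$ of the two ramps differ by conjugation with $e^{-i\varphi Q}$. Equation (6) then forces the whole cycle to act on $S$ as that rotation, which gives Eq. (4).

## III. Quantum state transfer

Up to a phase, a swap of neighboring spins is $\prod_k\exp[-i\frac\pi4\sigma_k^{(j)}\sigma_k^{(j+1)}]$. Each factor is obtained from the available bond rotation by single-spin rotations. We perform $N-1$ successive swaps with $S=\{j,j+1\}$, each with error $\varepsilon/N$. During each swap, the other spins are treated as part of the environment. With $L_N=\ln(eN\Lambda/J\varepsilon)$, Eq. (3) gives

$$\Omega\le C\Lambda L_N^{25},\qquad T\le CNL_N^3/J, \tag{8}$$

where $C$ is an absolute constant. For an environment with bounded energy per site, $\Lambda=O(N)$.

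Suppose spin 1 starts in $|\psi\rangle$. The ideal sequence leaves spin $N$ exactly in $|\psi\rangle$, whatever the unitaries $U'$ are. The component of the actual state orthogonal to this outcome has norm at most $\varepsilon$, so

$$\langle\psi|\rho_N(T)|\psi\rangle\ge1-\varepsilon^2.$$

This holds for every initial state of the other spins and the environment. In particular, the chain need not be polarized.

## IV. Entanglement generation

Start spins 1 and 2 in $|00\rangle$ and apply $\exp[-i\frac\pi4\sigma_x^{(1)}\sigma_x^{(2)}]$, which gives a maximally entangled pair. Then move its second half to the end of the chain, using $S=\{1,j,j+1\}$ so that spin 1 stays protected. Now $m=3$, and Eq. (8) holds with the exponent 33 in place of 25.

As above, spins 1 and $N$ end with fidelity $F\ge1-\varepsilon^2$ to a maximally entangled state. Their concurrence is at least $2F-1$ [21], so

$$\mathcal C_{1N}\ge1-2\varepsilon^2$$

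for every $N$. For comparison, Ref. [5] reports about $0.65$ at $N=24$, and Ref. [6] obtains perfect entanglement within the time-averaged description. The present bound applies to the exact dynamics, environment included.

## V. Comparing uniform and site-dependent control fields

For a fixed chain and fixed $\Lambda$, the guarantees compare as follows.

| Control fields | Amplitude sufficient for error $\varepsilon$ |
|---|---|
| Lowest-order continuous fields [5] | $O(1/\varepsilon)$ |
| Concatenated constructions [16,17] | $\exp[O(\sqrt{\ln(1/\varepsilon)})]$ |
| Present construction | $O(\ln^{8m+9}(1/\varepsilon))$ |

The main scheme of Ref. [5] applies the same field to every spin. That feature cannot be kept in general. Take $N=2$, arbitrary couplings, and any common field with amplitude bound $\Omega\ge\max(\|H_0\|,1/T)$. Suppose it implements a fixed two-spin unitary to error $\varepsilon$, in the sense of Eq. (2), for every environment with $\|H_{SB}\|,\|H_B\|\le1/T$. Appendix D shows that

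$$\varepsilon\ge c\,(\Omega T)^{-8}. \tag{9}$$

With uniform fields, the amplitude or the duration must therefore grow as a power of $1/\varepsilon$.

## VI. Conclusion

Continuous single-spin fields can decouple a spin chain and steer it through its own interactions, at a cost polynomial in $\ln(1/\varepsilon)$. This gives state transfer and entanglement generation with proven error bounds for chains of any length. Uniform fields cannot in general achieve this scaling.

The result is asymptotic. Its constants and exponents are large and unoptimized, and we claim no advantage at present-day accuracies. It assumes exact control fields and a bounded environment, so it does not cover the Ornstein-Uhlenbeck noise simulated in Ref. [5]. The duration bound carries a factor $\ln^3(1/\varepsilon)$ that is absent at lowest order. As with nested instantaneous pulses, the exponent grows linearly with the number of spins protected at once. Whether the last two costs can be removed remains open.

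## Appendix A: Averaging with a modulated clock

**The clock.** Put $u=t/d-\frac12$, $\nu=K^2$ and $\delta=1/(100\nu)$. Define

$$\frac{ds}{du}=\frac1{\eta f_\chi(u)},\qquad f_\chi(u)=\sin^2\pi u+\delta^2\left[2+\cos^{2K}(\pi u)\cos(2\pi\nu u+\chi)\right].$$

For real $\chi$ we have $f_\chi\ge\delta^2$, which gives the bound on $\dot s$. The clock ends at $I(\chi)/\eta$, where $I(\chi)=\int_{-1/2}^{1/2}du/f_\chi$. Now

$$I(\pi)-I(0)=\int_{-1/2}^{1/2}\frac{2\delta^2\cos^{2K}(\pi u)\cos(2\pi\nu u)}{f_0f_\pi}\,du.$$

The integrand is nonnegative for $|u|\le1/(4\nu)$. For $|u|\le\delta$, the numerator is at least $\delta^2$ and $f_\chi\le13\delta^2$, so this region contributes at least $2/(169\delta)$. Since $f_\chi\ge4u^2$, the region $|u|>1/(4\nu)$ contributes at most $6\delta^2\nu^3$ in modulus. Hence $I(\pi)-I(0)\ge\nu$. For $0<\eta\le1$, continuity lets us choose $\chi\in[0,\pi]$ so that the clock ends at an integer, or at a half-odd integer.

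It remains to show that the averaged evolution hardly depends on $\chi$.

**The expansion.** Let $\langle\cdot\rangle$ denote the average over $s$. Let $\mathcal I$ give the zero-mean antiderivative of a zero-mean periodic function of $s$. It does not increase the supremum norm. Define $Y_0=1$ and

$$Y_{k+1}(s,u)=-f_\chi\,\mathcal I\Big[\partial_uY_k+id\,hY_k-id\sum_{a+b=k}Y_a\langle hY_b\rangle\Big]. \tag{A1}$$

The bracket has zero mean because $\langle Y_a\rangle=0$ for $a\ge1$. Each $Y_k$ is 1-periodic in $s$ and $u$, and entire in $u$, $\chi$ and $d$. Set

$$Y=\sum_{k=0}^K\eta^kY_k,\qquad i\partial_u\Phi=d\langle hY\rangle\Phi,\qquad\Phi(-\tfrac12)=1.$$

Substitution shows that $\Psi(u)=Y(s(u),u)\Phi(u)$ obeys $\Psi'=-id\,h\Psi+\rho\Phi$, where

$$\rho=\eta^K(\partial_uY_K+id\,hY_K)-id\sum_{\substack{a,b\le K\\a+b\ge K}}\eta^{a+b}Y_a\langle hY_b\rangle. \tag{A2}$$

**Bounds for complex $\chi$.** Let $|\operatorname{Im}\chi|\le K$ and $r=1/(2\pi\nu)$. Join $u=-\frac12$ to $u=\frac12$ by a contour $\Gamma$ made of two vertical pieces and a horizontal piece at height $-r\operatorname{Im}\chi$. Its length is less than 2.

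Within distance $r$ of $\Gamma$ we have $\pi|\operatorname{Im}u|\le1/K$, so $|\sin^2\pi u|$ and $|\cos^{2K}\pi u|$ are at most 2. The oscillating factor is controlled in two ways:

- Near the horizontal piece, $|\operatorname{Im}(2\pi\nu u+\chi)|\le1$, so $|\cos(2\pi\nu u+\chi)|\le2$.
- Near the vertical pieces, that cosine is at most $e^{K+1}$, while $|\cos^{2K}\pi u|\le\sinh^{2K}(1/K)\le e^{-2K}$.

Thus $|f_\chi|\le3$ throughout this neighborhood.

Let $y_k$ be the supremum of $\|Y_k\|$ over $s$, over $|d|\le1$, and over $u$ within distance $r[1-k/(K+1)]$ of $\Gamma$. Cauchy's estimate and Eq. (A1) give

$$y_{k+1}\le\ell\sum_{a+b=k}y_ay_b,\qquad\ell=\frac{3(K+1)}r+6=O(K^3).$$

Comparison with the Catalan recursion gives $y_k\le(4\ell)^k$. Take $\eta_*=1/(16\ell)$. For $|\eta|\le\eta_*$ we then have, on $\Gamma$,

$$\|Y-1\|\le\tfrac13,\qquad\|\Phi\|\le C,\qquad\|\rho\|\le CK^34^{-K}. \tag{A3}$$

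The equation for $\Phi$ may be integrated along $\Gamma$ because its coefficient is entire in $u$.

Write $Y_*=Y(0,\frac12)=Y(0,-\frac12)$, and define

$$V_\chi=Y_*\Phi(\tfrac12)Y_*^{-1},\qquad\Pi_\chi=Y_*ZY_*^{-1}.$$

Both are $2\pi$-periodic, analytic and bounded by $C$ for $|\operatorname{Im}\chi|\le K$. Their $l$th Fourier coefficients are therefore at most $Ce^{-|l|K}$. For real $\chi$, it follows that $V_\chi\approx V_0$ and $\Pi_\chi\approx\Pi_0$. We take $V=V_0$ and $\Pi=\Pi_0$.

**The physical propagator.** For real $\chi$ and positive $\eta,d$, Duhamel's formula and Eq. (A3) give

$$\mathcal V(d)\approx Y(s_{\rm end},\tfrac12)\,\Phi(\tfrac12)\,Y_*^{-1}.$$

If $s_{\rm end}$ is an integer, the right side is $V_\chi$, which proves (i).

In case (ii), induction in Eq. (A1) gives $Y(s+\frac12,u)=ZY(s,u)Z$. Hence $\langle hY\rangle$ and $\Phi$ commute with $Z$, and $\Pi$ commutes with $V$. For half-odd $s_{\rm end}$ we obtain $Z\mathcal V(d)\approx\Pi_\chi V_\chi$.

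**Symmetries.** The function $f_0$ is even, so induction gives $Y_k(s,-u;-d)=(-1)^kY_k(s,u;d)$ at $\chi=0$. Under $(u,\eta,d)\to(-u,-\eta,-d)$, therefore, $Y$ is unchanged and $d\langle hY\rangle$ changes sign. Reversing $(\eta,d)$ thus leaves $Y_*$ unchanged and inverts $\Phi(\frac12)$. This gives the parities of $V$ and $\Pi$.

At $\eta=0$ we have $Y=1$, so $V=e^{-id\langle h\rangle}$. At $d=0$ we have $V=1$ and $\Pi=Z$, and the Schwarz lemma gives the two bounds $C|d|$. ∎

## Appendix B: Removing the dressing with a ramp

Let $A=\frac12\ln P(1)^2$, defined by the power series about the identity. Then $\|A\|\le Cc_0/K^2$, and $\Pi_P=P(1)e^{-A}$ squares to one and commutes with $A$.

The function $x(s)=\tanh(\pi s/4K)$ maps the strip $|\operatorname{Im}s|\le K$ into the closed unit disc. In that strip, $|1-x(s)|\le2e^{-\pi K/2}$ whenever $\operatorname{Re}s\ge n$. Consider

$$X(s)=P(x(s+n))\,P(x(s+n-1))\cdots P(x(s-n)).$$

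This product has $2n+1$ factors, so it is within $Cc_0$ of $Z$ throughout the strip. On the line $\operatorname{Re}s=-\frac12$, the parity of $P$ and Cauchy's bound on its derivative give

$$X(s+1)=P(x(n+1+s))\,X(s)\,P(x(n-s))\approx P(1)X(s)P(1).$$

The bounded analytic function

$$\Xi(s)=e^{-sA}\left[X(s)-\Pi_PX(s)\Pi_P\right]e^{-sA}$$

therefore satisfies $\Xi(s+1)\approx-\Xi(s)$ on that line.

Integrate around the rectangle $|\operatorname{Re}s|\le\frac12$, $|\operatorname{Im}s|\le K$:

$$\Xi(0)=\frac1{2i}\oint\frac{\Xi(s)}{\sin\pi s}\,ds.$$

The horizontal sides contribute $O(e^{-\pi K})$. The vertical sides contribute

$$\frac12\int_{-K}^K\frac{\Xi(\frac12+iy)+\Xi(-\frac12+iy)}{\cosh\pi y}\,dy\approx0.$$

Hence $[X(0),\Pi_P]\approx0$.

The parity of $P$ also gives $P(0)^2=1$ and $X(0)=R_\uparrow P(0)R_\uparrow^{-1}$. Thus $X(0)^2=1$, and

$$(X(0)-\Pi_P)(X(0)+\Pi_P)=[X(0),\Pi_P]\approx0.$$

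For small $c_0$, the second factor is close to $2Z$ and has a bounded inverse. Therefore $X(0)\approx\Pi_P$, which is the first relation in Eq. (6). Applying it to $P(-x)$ replaces $R_\uparrow$ by $R_\downarrow^{-1}$ and leaves $\Pi_P$ unchanged. This gives the second relation. ∎

## Appendix C: Eliminating the environment while keeping one interaction

**The lowest-order Hamiltonian.** We first find a path with

$$\langle h\rangle=\mu Q+H',\qquad|\mu|\ge J/2, \tag{C1}$$

where $H'$ consists of the terms of $H$ that do not touch $S$. If $Q$ is a bond, label the axes so that $Q=\sigma_z^{(j)}\sigma_z^{(j+1)}$. Take

$$U_c(s)=\prod_{l\in S}e^{-i\pi p_l\theta\sigma_z^{(l)}}e^{-i\pi q_l\theta\sigma_x^{(l)}}e^{-i\pi r_l\theta\sigma_z^{(l)}}.$$

Choose $p_l,q_l,r_l$ to be distinct powers of 3, except that $q_j=q_{j+1}$ when $Q$ is a bond. Let $M$ exceed the sum of all these integers. Since $\theta(s+1/M)=\theta(s)+1/M$, every Fourier component of $h$ with nonzero frequency in $\theta$ averages to zero.

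Every frequency of the rotated $\sigma_x^{(l)}$ or $\sigma_y^{(l)}$ contains $\pm p_l$. The rotated $\sigma_z^{(l)}$ is $\cos(2\pi q_l\theta)\sigma_z^{(l)}$ plus terms with frequencies $\pm q_l\pm r_l$. A nontrivial integer combination of distinct powers of 3, with coefficients at most 2 in modulus, cannot vanish. The only surviving term that touches $S$ is therefore $\lambda_{j3}\langle\cos^22\pi q_j\theta\rangle Q=\lambda_{j3}Q/2$.

If $Q$ acts on one spin, no such term survives. As in Appendix D of Ref. [5], we then add a field that follows the rotating frame, here $\frac J2\theta'(s)U_cQU_c^\dagger$. This adds $\frac J2\theta'Q$ to $h$. In both cases Eq. (C1) holds and $\|h\|\le1$.

**Nesting.** Choose Pauli strings $Z_1,\dots,Z_{2m}$ that generate all strings on $S$ up to phases, with only $Z_{2m}$ anticommuting with $Q$. Let $\tau=c_1K^{-4m}$, where $c_1$ is small. For complex $|x|,|y|\le4$, define the blocks

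$$E(x,y)=V(\eta_0x,\tau y),\qquad D_k(x,y)=W_{Z_k}(-\tau x)^{-1}W_{Z_k}(\tau x),$$

where $V$ belongs to the path just constructed. Writing $z=(x,y)$, each block $F$ is analytic and satisfies $F(-z)=F(z)^{-1}$, $F(0)=1$ and $\|F-1\|\le C\tau$.

Set $\mathcal N_0F=F$, and define recursively

$$\hat Z_k=(\mathcal N_{k-1}D_k)\,Z_k\,(\mathcal N_{k-1}D_k),\qquad P_k=(\mathcal N_{k-1}F)\,\hat Z_k\,(\mathcal N_{k-1}F),$$

$$(\mathcal N_kF)(z)=P_k(x_1z)\cdots P_k(x_nz)\;P_k(x_nz)\cdots P_k(x_1z).$$

These products are palindromes, so each is inverted by $z\to-z$. The product $\mathcal N_kF$ contains $(8n)^k$ blocks and equals the identity if every block is replaced by 1. For $k\le2m$ and small $c_1$, it follows that

$$\|P_k-Z_k\|\le C(8n)^{2m-1}\tau\le c_0/K^2.$$

All partial products below have bounded norm and at most $CK^{4m}$ factors. The relation $\approx$ is therefore preserved when errors are summed.

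We claim that $[Z_i,\mathcal N_kF]\approx0$ for $i\le k$ and $|x|,|y|\le2$. For $i=k$, apply both parts of Eq. (6) to $w\mapsto P_k(wz)$. For $i<k$, induction gives $Z_iP_kZ_i\approx\pm P_k$, with the sign fixed by $Z_iZ_kZ_i=\pm Z_k$. This sign cancels among the $2n$ factors.

**The last level.** Let $G=\mathcal N_{2m-1}E$. At $x=0$, each $D_k$ equals 1 and $E=e^{-i\tau y\langle h\rangle}$, which commutes with $Z_1,\dots,Z_{2m-1}$. Hence

$$G(0,y)=e^{-i\gamma\tau y(\mu Q+H')},\qquad\gamma=\Big(4\sum_jx_j\Big)^{2m-1},\qquad\gamma\tau\ge cK^{-2}.$$

For real $|\kappa|\le x_1/2$, define

$$P^{(\kappa)}(x)=G\big(x,\,x+\kappa(1-x^2)\big)\;\hat Z_{2m}(x)\;G\big(x,\,x-\kappa(1-x^2)\big).$$

For $|x|\le2$, the arguments lie in the domain of $G$. Changing the sign of $x$ inverts this product, so the ramp lemma applies. The value $P^{(\kappa)}(1)$ does not depend on $\kappa$. At $x=0$, the operator $H'$ cancels exactly:

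$$P^{(\kappa)}(0)=e^{-i\varphi Q}Z_{2m}e^{i\varphi Q},\qquad\varphi=\mu\gamma\tau\kappa.$$

Every $|\varphi|\le cJK^{-3}$ is available in this way.

The cycle is $U=R_\downarrow[P^{(\kappa)}]\,R_\uparrow[P^{(0)}]$. Both ramps have the same $\Pi_P$, so Eq. (6) gives

$$P^{(\kappa)}(0)\,U\approx UZ_{2m},\qquad\text{that is,}\qquad[Z_{2m},e^{i\varphi Q}U]\approx0.$$

The sign argument above gives the same relation for $Z_1,\dots,Z_{2m-1}$. Averaging over all $4^m$ Pauli strings yields $e^{i\varphi Q}U\approx1_S\otimes U''$ for some operator $U''$.

**Realization and cost.** Expand $U$ into blocks and ideal pulses. Every block is evaluated at real arguments satisfying

$$\tfrac12(2K)^{-2m}\le x,y\le\tfrac32.$$

The three kinds of factor are realized as follows.

- Each $E$ is realized by one segment, with amplitude at most $CK^4/(\eta_0\tau xy)\le CK^{8m+7}$.
- Each $D_k$ is realized by the waveform of $W_{Z_k}$ followed by its reverse, with amplitude at most $CK^{11}/(\tau x)\le CK^{6m+11}$.
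- By induction, the earliest factor of $\mathcal N_{k-1}D_k$ is a copy of $D_k$. Every ideal pulse $Z_k$ is thus immediately followed by its own $W_{Z_k}$, and Eq. (7) replaces this pair by $W'_{Z_k}$.

No ideal pulses remain, and both amplitude bounds are at most $CK^{8m+9}$. There are $(8n)^{2m}$ blocks, each lasting at most $2\tau$, so $T\le C$. The $E$ blocks alone last $4\gamma\tau\sum_jx_j\ge c$.

The physical propagator is unitary and is $\approx U$. We may therefore replace $U''$ by the unitary factor $U'$ of its polar decomposition. This proves Eq. (4). ∎

## Appendix D: What if the same field acts on every spin?

The obstruction is a third-order term of definite sign, of a kind familiar in control theory [22]. Take $N=2$ and measure time in units of $T$. Let the environment be one qubit, with

$$H_B=\omega|1\rangle\langle1|,\qquad H_{SB}=\tfrac b2(\sigma_z^{(1)}-\sigma_z^{(2)})\,\sigma_x^{B},\qquad|b|,|\omega|\le1.$$

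Let $U_0(t)$ be the noiseless propagator of the two spins. The singlet $|\mathrm s\rangle$ is always an eigenvector of $H_0+H_c(t)$. In the frame of $U_0$, the operator $\frac12(\sigma_z^{(1)}-\sigma_z^{(2)})$ therefore becomes $|\mathrm s\rangle\langle v(t)|+\text{h.c.}$ Here $v$ is a unit vector in the triplet space, with $\|\dot v\|\le6\Omega T$.

Define

$$O=\langle0|U_0^\dagger(1)U(1)|0\rangle,\qquad\Delta(b,\omega)=\langle\mathrm s|O|\mathrm s\rangle-\tfrac13\operatorname{Tr}_{\rm triplet}O.$$

The assumed error bound at $b=\omega=0$ puts $U_0(1)$ within $\varepsilon$ of the target, up to a phase. Thus $O$ is within $2\varepsilon$ of a multiple of the identity, and $|\Delta|\le4\varepsilon$.

By Duhamel's formula, all partial derivatives of $\Delta$ at real arguments are bounded by 2. Finite differences with step $\varepsilon^{1/4}$ then show that the Taylor coefficients $\Delta_{20}$ and $\Delta_{21}$, of $b^2$ and $b^2\omega$, are $O(\varepsilon^{1/4})$.

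On the other hand, with $g=\langle v(t)|v(t')\rangle$, the Dyson series gives

$$\Delta=-b^2\iint_{0<t'<t<1}e^{-i\omega(t-t')}\left(g-\tfrac13g^*\right)dt\,dt'+O(b^4).$$

Let $w(t)=\int_0^tv$. Then

$$\operatorname{Re}\Delta_{20}=-\tfrac13\|w(1)\|^2,\qquad\operatorname{Im}\Delta_{21}=\tfrac23\int_0^1\operatorname{Re}\langle w(1)-w(t)|w(t)\rangle\,dt.$$

Combining these identities,

$$\int_0^1\|w(t)-\tfrac12w(1)\|^2dt=-\tfrac34\operatorname{Re}\Delta_{20}-\tfrac32\operatorname{Im}\Delta_{21}\le C\varepsilon^{1/4}.$$

Divide $[0,1]$ into intervals of length $a=1/\lceil12\Omega T\rceil$. On an interval starting at $t_0$, the function $\operatorname{Re}\langle v(t_0)|w(t)\rangle$ has slope at least $\frac12$. That interval therefore contributes at least $a^3/48$ to the integral. Summing gives $a^2/48\le C\varepsilon^{1/4}$, which is Eq. (9). ∎

## References

[1] S. Bose, Phys. Rev. Lett. **91**, 207901 (2003).

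[2] M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).

[3] L. Viola, E. Knill, and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999).

[4] L. Viola and E. Knill, Phys. Rev. Lett. **90**, 037901 (2003).

[5] S. Austin, M. Q. Khan, M. Mudassar, and A. Z. Chaudhry, arXiv:1812.08403.

[6] A. Irfan *et al.*, arXiv:2012.03873.

[7] X. Yang and J. Li, arXiv:2611.22933.

[8] G. S. Uhrig, Phys. Rev. Lett. **98**, 100504 (2007).

[9] W. Yang and R.-B. Liu, Phys. Rev. Lett. **101**, 180403 (2008).

[10] J. R. West, B. H. Fong, and D. A. Lidar, Phys. Rev. Lett. **104**, 130501 (2010).

[11] Z.-Y. Wang and R.-B. Liu, Phys. Rev. A **83**, 022306 (2011); L. Jiang and A. Imambekov, arXiv:1104.5021.

[12] L. Kim and M. Marvian, arXiv:2602.05343.

[13] G. S. Uhrig and S. Pasini, New J. Phys. **12**, 045001 (2010).

[14] N. C. Jones, T. D. Ladd, and B. H. Fong, arXiv:1205.2402.

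[15] K. Khodjasteh and L. Viola, Phys. Rev. Lett. **102**, 080501 (2009).

[16] K. Khodjasteh, D. A. Lidar, and L. Viola, Phys. Rev. Lett. **104**, 090501 (2010).

[17] L. Kim and M. Marvian, arXiv:2603.15502.

[18] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[19] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[20] A. Barenco *et al.*, Phys. Rev. A **52**, 3457 (1995).

[21] F. Verstraete and H. Verschelde, Phys. Rev. A **66**, 022307 (2002).

[22] H. J. Sussmann, SIAM J. Control Optim. **21**, 686 (1983).
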